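\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Lam}{{\rm($\Lambda$)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact recovery of the jump set\\ by the non-homogeneous Mumford--Shah functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morini proved that, if a datum $g$ is Lipschitz on both sides of a closed $C^{2,\alpha}$ hypersurface $\Gamma$ and jumps across it, then for large fidelity $\beta$ the Mumford--Shah functional has a unique minimizer, whose jump set is $\Gamma$. We characterize, in every dimension, the finite partitions whose interfaces are recovered in this way with the natural dependence on $\beta$. For two phases they are the $C^1$ hypersurfaces of bounded mean curvature. In dimensions two and three they are the $\Lambda$-minimal partitions, so triple and tetrahedral junctions are allowed. The datum need only be $\frac12$-H\"older, with a small constant, in each phase, and the jump need only exceed $\kappa\beta^{-1/4}$ with $\kappa>\sqrt2$. The exponents and the constant $\sqrt2$ are optimal. An application to minimizing movements is given.

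\medskip\noindent{\bf Key words:} free-discontinuity problems, minimal partitions, Lipschitz truncation, minimizing movements
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. Given $g\in L^\infty(\Om)$ and $\beta>0$, the functional of Mumford and Shah \cite{MS} is defined on $SBV(\Om)$ by
$$
F_{\beta,g}(u)=\int_\Om|\nabla u|^2\,dx+\HH^{n-1}(S_u)+\beta\int_\Om(u-g)^2\,dx .
$$
If $g$ is regular outside a set $\Gamma$ and $\beta$ is large, the natural candidate for a minimizer is the solution $u_\beta$ of
\begin{equation}\label{euler}
\Delta u_\beta=\beta(u_\beta-g)\ \text{ in }\Om\setminus\Gamma,\qquad \partial_\nu u_\beta=0\ \text{ on }\partial\Om\cup\Gamma .
\end{equation}

In the plane, Richardson \cite{Ri} showed that the jump sets of minimizers converge to $\Gamma$ as $\beta\to\infty$. Alberti, Bouchitt\'e and Dal Maso \cite{ABD} proved by calibration that $u_\beta$ is itself a minimizer when $g$ is smooth, or is the characteristic function of a regular set. Morini \cite{Mo} proved that $u_\beta$ is the unique minimizer for large $\beta$ when $\Om$ is $C^{1,1}$, $\Gamma$ is a closed $C^{2,\alpha}$ hypersurface, $g\in W^{1,\infty}(\Om\setminus\Gamma)$, and the jump of $g$ is bounded away from zero. He also treated planar curves that meet $\partial\Om$ orthogonally. To our knowledge this is still the most general result of its kind. The results of \cite{Mora} on triple junctions and of \cite{BM} on stable critical points concern local minimality, and the recent work on the planar Mumford--Shah conjecture \cite{De,OA} describes the jump set without locating it.

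Our aim is to find the exact range of validity of Morini's theorem. Let $\E=(E_1,\dots,E_N)$ be a partition of $\Om$ into sets of finite perimeter, called chambers, each identified with its set of points of density one. We put
$$
J_\E=\Om\cap\bigcup_i\partial^*E_i,\qquad P(\E)=\HH^{n-1}(J_\E),\qquad \Gamma=\Om\cap\overline{J_\E},\qquad \ell=\beta^{-1/2}.
$$
For $\eps\in(0,1)$ and $\kappa>0$, let $\D_\beta(\eps,\kappa)$ be the class of bounded Borel functions $g$ such that, whenever $x\in E_i$, $y\in E_j$ and $|x-y|\le\ell/\eps$,
$$
|g(x)-g(y)|\le\eps\sqrt\ell\quad\text{if }i=j,\qquad\qquad |g(x)-g(y)|\ge\kappa\sqrt\ell\quad\text{if }i\ne j .
$$
These data need not be continuous in the chambers, so noise of small amplitude is allowed. We call $\E$ \emph{recoverable} if there are $\eps,\kappa,\beta_0$ such that, for all $\beta\ge\beta_0$ and $g\in\D_\beta(\eps,\kappa)$, some minimizer of $F_{\beta,g}$ has jump set $J_\E$ up to an $\HH^{n-1}$-null set. Consider the following conditions, where $\E\triangle\A=\bigcup_i(E_i\setminus A_i)$.
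\begin{itemize}
\item[\Lam] There is $\Lambda$ such that $P(\E)\le P(\A)+\Lambda|\E\triangle\A|$ for every partition $\A=(A_1,\dots,A_N)$ of $\Om$.
\item[(G)] There are $K,\beta_*$ such that $\|\nabla u_\beta\|_\infty\le K\sqrt\beta\,\|g\|_\infty$ for all $\beta\ge\beta_*$ and $g\in L^\infty(\Om)$.
\end{itemize}

\begin{theorem}\label{main}
Let $\Om$ be of class $C^{1,\alpha}$ and $\Gamma\Subset\Om$. Then $\E$ is recoverable if and only if \Lam\ and {\rm(G)} hold. In this case, for every $\kappa>\sqrt2$ there are $\eps,\beta_0,c>0$ such that, for $\beta\ge\beta_0$ and $g\in\D_\beta(\eps,\kappa)$, we have $S_{u_\beta}=\Gamma$ and
\begin{equation}\label{stab}
F_{\beta,g}(v)\ge F_{\beta,g}(u_\beta)+c\int_\Om\big(|\nabla v-\nabla u_\beta|^2+\beta(v-u_\beta)^2\big)\,dx\qquad\forall v\in SBV(\Om).
\end{equation}
In particular $u_\beta$ is the unique absolute minimizer.
\end{theorem}

\begin{theorem}\label{geom}
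Let $\Om$ be of class $C^{1,\alpha}$ and $\Gamma\Subset\Om$.
\begin{itemize}
\item[i)] If $N=2$ and $n$ is arbitrary, $\E$ is recoverable if and only if $\Gamma$ is a $C^1$ hypersurface with bounded distributional mean curvature.
\item[ii)] If $n\le3$ and $N$ is arbitrary, $\E$ is recoverable if and only if \Lam\ holds.
\item[iii)] If $n=2$, $\E$ is recoverable if and only if $\Gamma$ is a finite union of $C^{1,1}$ curves which meet only at their endpoints, in threes, at angles of $120^\circ$.
\end{itemize}
\end{theorem}

In the setting of \cite{Mo} this gives the following statement.

\begin{cor}\label{two}
Let $\Om$ be of class $C^{1,\alpha}$, let $E\Subset\Om$ have a $C^1$ boundary $\Gamma$ with bounded mean curvature, and let $\kappa>\sqrt2$. There are $c,\beta_0>0$, depending only on $\Om,E,\kappa$, such that $u_\beta$ is the unique minimizer, and $S_{u_\beta}=\Gamma$, whenever $\beta\ge\beta_0$ and, for some $\sigma\in[\frac12,1]$,
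$$
[g]_{C^{0,\sigma}(E)}+[g]_{C^{0,\sigma}(\Om\setminus\overline E)}\le c\,\beta^{(2\sigma-1)/4},\qquad \inf_\Gamma|g^+-g^-|\ge\kappa\beta^{-1/4}.
$$
\end{cor}

Proposition \ref{sharp} shows that the exponent $\frac12$, the powers of $\beta$ and the constant $\sqrt2$ cannot be improved. For $\sigma=1$ the two bounds correspond to the gradient limit and the contrast threshold found in one dimension by Blake and Zisserman \cite{BZ}. The exponent $\frac12$ is also the threshold for crack initiation in \cite{CGP}. We do not determine the best constant $c$, and we do not treat cracks that are not interfaces of a partition.

Let us describe the proof, which uses no calibration of $F_{\beta,g}$. Slicing a competitor $v$ at suitable levels produces a partition, to which \Lam\ applies; the Modica--Mortola inequality gives the constant $\sqrt2$. The main difficulty is the term of the energy that is linear in $v-u_\beta$. It vanishes on Sobolev functions, so it suffices to show that $v-u_\beta$ agrees with a Lipschitz function outside a set whose volume is controlled by the other terms. We first improve the partition by an auxiliary minimization, in the spirit of \cite{CL}, and then use the Lipschitz truncation of \cite{AF}. For the converse, the first variation bounds $|\nabla u_\beta|$ on the regular part of $\Gamma$, and the maximum principle gives (G). Finally, a singular minimizing cone with two phases always carries a Neumann harmonic function of degree less than one, which contradicts (G). Thus the Simons cone, although area minimizing, is an obstruction to recoverability.

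Section 2 collects known facts, and Section 3 contains the linear estimates. Sufficiency is proved in Section 4, where $\Gamma$ may also reach $\partial\Om$. Necessity and optimality are proved in Section 5. Section 6 deals with the gradient flow.

\section{Preliminary Results}

We write $\HH=\HH^{n-1}$, $J=J_\E$ and $O=\Om\setminus\Gamma$, and we refer to \cite{AFP} for $SBV$ functions. A function $y\in H^1(O)$ has \emph{Neumann Laplacian} $\Delta y=f$ if $\int_O(\nabla y\cdot\nabla\varphi+f\varphi)=0$ for all $\varphi\in H^1(O)$. Problem \eqref{euler} is understood in this sense, and we write $u_\beta=R_\beta g$. Then $\|R_\beta g\|_\infty\le\|g\|_\infty$. If $\HH(\Gamma)<\infty$, then $R_\beta g\in SBV(\Om)$ and its jump set lies in $\Gamma$ \cite[Proposition 4.4]{AFP}. Since $y=R_\lambda(y-\lambda^{-1}\Delta y)$, condition (G) implies
\begin{equation}\label{interp}
\|\nabla y\|_\infty\le K\big(\lambda^{1/2}\|y\|_\infty+\lambda^{-1/2}\|\Delta y\|_\infty\big)\qquad\text{for }\lambda\ge\beta_* .
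\end{equation}

An open set $E$ is \emph{polyhedral at} $x\in\overline E$ if, for some $\alpha>0$, a $C^{1,\alpha}$ diffeomorphism of a neighbourhood of $x$ onto $B_1$ takes $x$ to $0$ and $E$ to $D\cap B_1$, where $D$ is an open \emph{convex} polyhedral cone. Half-spaces and $\R^n$ are allowed. We call $E$ \emph{polyhedral} if this holds at every point of $\overline E$.

\begin{prop}\label{known}
Assume \Lam.
\begin{itemize}
\item[i)] The chambers are open, their union is $O$, and $\HH(\Gamma\setminus J)=0$. Near each point of $J$, $\Gamma$ is a $C^{1,\alpha}$ hypersurface separating two chambers. For $x\in\Gamma$ and small $r$, $\HH(\Gamma\cap B_r(x))$ is comparable to $r^{n-1}$. The same holds, for all $r$, for locally perimeter minimizing partitions of $\R^n$.
\item[ii)] If $x_k\to x\in\Om$ and $r_k\to0$, a subsequence of $(\E-x_k)/r_k$ converges in $L^1_{loc}$ to a locally perimeter minimizing partition $\E^\infty$ of $\R^n$, called a blow-up. The interfaces converge locally in the Hausdorff distance. If $x_k\equiv x$, then $\E^\infty$ is a cone.
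\item[iii)] Outside a relatively closed set $\Sigma$ of Hausdorff dimension at most $n-3$, $\Gamma$ is locally a $C^{1,\alpha}$ hypersurface, or three such hypersurfaces meeting at $120^\circ$ along their common boundary.
\item[iv)] If $n\le3$, the chambers are polyhedral at every point of $\Gamma$. If $n=2$, $\Gamma$ is locally a network as in Theorem \ref{geom} iii).
\item[v)] If $N=2$, every point with a flat tangent cone lies in $J$, and $\Gamma\setminus J$ is empty for $n\le7$ and has dimension at most $n-8$ otherwise. The regular part of the boundary of a perimeter minimizing cone is connected.
\end{itemize}
\end{prop}

For i) and ii) see \cite[Chapter 30]{Ma} and \cite{CLM}. Statement iii) is dimension reduction combined with the theorems of Allard and Simon \cite{Si} for varifolds of bounded mean curvature; see \cite{CES}. Statement iv) is in \cite{CLM} for $n=2$, and is Taylor's theorem \cite{Ta} in the form of \cite{LeM} for $n=3$. For v) see \cite[Part III]{Ma} and \cite{BG}.

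Let $d(x)=\dist(x,\partial O)$, and let $\delta$ be the geodesic distance in $O$, equal to $+\infty$ between different components. We shall use a chain condition, which is classical when the chambers are Lipschitz.
\begin{itemize}
\item[(C)] There are $M\ge1$, $M'\ge2M$ and $r_0>0$ such that, for $0<r\le r_0$:

(C1) for every $x\in O$ there is $x_r\in O$ with $\delta(x,x_r)\le r$ and $d(x_r)\ge r/M$;

(C2) if $\delta(x,y)\le3r$ and $d(x),d(y)\ge r/(2M)$, then $x$ and $y$ are joined by a curve of length at most $M'r$ on which $d\ge r/M'$.
\end{itemize}

Replacing $\Om$ by $\Om/\ell$, and $u,g$ by $\ell^{-1/2}u(\ell\,\cdot),\ell^{-1/2}g(\ell\,\cdot)$, multiplies the functional by $\ell^{1-n}$ and turns $\beta$ into $1$. We call these the \emph{normalized variables}. The constants $\Lambda,\beta_*,r_0$ become $\Lambda\ell,\beta_*\ell^2,r_0/\ell$, while $K,M,M',\eps,\kappa$ are unchanged.

The next lemma is a variant of the paired calibrations of \cite{LaM}.

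\begin{lemma}\label{calib}
Condition \Lam\ holds in each of the following cases.
\begin{itemize}
\item[a)] $\Gamma\Subset\Om$ is a $C^1$ hypersurface with bounded mean curvature.
\item[b)] $n=2$ and $\Gamma$ is a finite union of $C^{1,1}$ curves which meet in threes at $120^\circ$, or end orthogonally on $\partial\Om$ at distinct points near which $\partial\Om$ is $C^{1,1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct continuous fields $\xi_i$ with bounded divergence, tangent to $\partial\Om$, such that $|\xi_i-\xi_j|\le1$ everywhere and $\xi_i-\xi_j=\nu_{E_i}$ on $\partial^*E_i\cap\partial^*E_j$. The divergence theorem then gives $P(\E)=\sum_i\int_{E_i}\dive\xi_i$ and $P(\A)\ge\sum_i\int_{A_i}\dive\xi_i$, whence \Lam. The conditions are convex, so by a partition of unity it suffices to work near a point of $\overline\Gamma$. The fields of the chambers that do not reach this point are set equal to zero.

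Where $\Gamma$ is the graph of $\varphi$, with $E_i$ below and $E_j$ above, take $\xi_i=-\xi_j=\frac12(-\nabla\varphi,1)/\sqrt{1+|\nabla\varphi|^2}$. At a triple point the three normals are the sides $p_i-p_j$ of an equilateral triangle centred at $0$. Let $\xi_i(x)$ be $p_i$ rotated by $\vartheta(x)$, where $\vartheta$ is a Lipschitz extension of the angle through which the three arcs have turned from the junction. At a point of $\partial\Om$ do the same with $p_i=-p_j=\frac12\nu_{E_i}$ and the turning angles of $\Gamma$ and $\partial\Om$.
\end{proof}

\section{Technical Estimates}

\subsection{Estimates in domains with convex corners}

\begin{lemma}\label{corner}
Let a chamber $E$ be polyhedral at every point of a compact set $X\subset\overline E$. Then there is $K$ such that $|\nabla R_\beta g|\le K\sqrt\beta\|g\|_\infty$ in the part of $E$ lying in a fixed neighbourhood of $X$, for all $\beta\ge1$ and $g\in L^\infty$. In particular {\rm(G)} holds if all chambers are polyhedral.
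\end{lemma}

\begin{proof}
In a chart, $u=R_\beta g$ solves $\dive(a\nabla u)=f$ in $D\cap B_1$ with the conormal condition on $\partial D$. Here $a\in C^{0,\alpha}$ is symmetric and elliptic, and $\|f\|_\infty\le C\beta\|g\|_\infty$. Put $\Theta(z,r)^2=r^{-n}\int_{D\cap B_r(z)}|\nabla u|^2$.

Suppose first that $D\cap B_R(z)$ is a cone with vertex $z$. We claim that
\begin{equation}\label{theta}
\Theta(z,r)\le C\big(\Theta(z,R)+R\|f\|_\infty\big)\qquad\text{for }r\le R .
\end{equation}
A linear change of variables only affects $C$, so assume $a(z)=I$. Let $V$ be harmonic in $D\cap B_r(z)$, with the Neumann condition on $\partial D$ and $V=u$ on the spherical part of the boundary. Then, in $L^2(D\cap B_r(z))$,
$$
\|\nabla V\|_2\le\|\nabla u\|_2,\qquad \|\nabla(u-V)\|_2\le Cr^\alpha\|\nabla u\|_2+Cr^{1+n/2}\|f\|_\infty .
$$
Expand $V$ in homogeneous Neumann harmonic functions. In a convex cone these are locally Lipschitz \cite{Mz}, so the nonconstant ones have degree at least $1$. Hence $t^{-n}\int_{D\cap B_t(z)}|\nabla V|^2$ is nondecreasing in $t$. Therefore $\Theta(z,r/2)\le(1+Cr^\alpha)\Theta(z,r)+Cr\|f\|_\infty$, and iteration proves \eqref{theta}.

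Now fix $x\in D\cap B_{1/2}$, and let $H_1,\dots,H_m$ be the hyperplanes of the faces of $D$. Suppose that no number $\dist(x,H_k)$ lies in $(r,R)$, where $R\le\frac14$. Let $z$ be the projection of $x$ on the intersection of those $H_k$ with $\dist(x,H_k)\le r$, and $z=x$ if there are none. Then $|z-x|\le C_1r$, with $C_1=C_1(D)\ge1$. If $R\ge4C_1r$, then $D\cap B_{R/2}(z)$ is a cone with vertex $z$, and
$$
B_r(x)\subset B_{2C_1r}(z)\subset B_{R/2}(z)\subset B_R(x).
$$
So \eqref{theta} holds with $x$ in place of $z$ for this pair $r,R$. If $R<4C_1r$ this is trivial.

Applying this at most $m+1$ times and letting $r\to0$, we get $|\nabla u(x)|\le C(\Theta(x,R)+R\|f\|_\infty)$ for all $R\le\frac14$. Take $R=\ell/8$ and use Caccioppoli's inequality $\Theta(x,R)\le C(R^{-1}\|u\|_\infty+R\|f\|_\infty)$.
\end{proof}

\subsection{Chains in the chambers}

Assume \Lam\ and (G). Let $\E^\infty$ be a blow-up, $\Gamma^\infty$ its interface and $O^\infty=\R^n\setminus\Gamma^\infty$. Fix $\lambda>0$ and a bounded Borel function $h$ on $\R^n$, and let $U_k=R_\lambda h$ be computed for the rescaled partitions. By (G), $|\nabla U_k|\le K\sqrt\lambda\|h\|_\infty$ for large $k$. So a subsequence converges locally uniformly in $O^\infty$ to a bounded function $U$ with
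\begin{equation}\label{limit}
|\nabla U|\le K\sqrt\lambda\|h\|_\infty,\qquad \int_{E_i^\infty}\big(\nabla U\cdot\nabla\varphi+\lambda(U-h)\varphi\big)=0
\end{equation}
for every $i$ and every compactly supported Lipschitz function $\varphi$ on $\R^n$.

\begin{lemma}\label{chain}
If $\Gamma\Subset\Om$, then \Lam\ and {\rm(G)} imply {\rm(C)}.
\end{lemma}

\begin{proof}
Both parts are proved by contradiction, along points $x_k$ and scales $r_k\to0$. Since $\Om$ is Lipschitz, the points $x_k$ must accumulate on $\Gamma$. Let $\E^\infty$ be the corresponding blow-up, and let $G\subset E_i^\infty$ be the component of $O^\infty$ containing $0$.

\emph{Proof of} (C1). We claim that there is $M\ge2$ such that, if $d(x)$ is small, some $x'$ satisfies $\delta(x,x')\le\frac M2d(x)$ and $d(x')\ge2d(x)$. Iterating this until $d\ge r/M$ gives (C1).

If the claim fails, take counterexamples $x_k$ with $M=k$ and $r_k=d(x_k)\to0$. Then $\dist(\cdot,\Gamma^\infty)\le2$ on $G$. The density estimates give $m(t):=|G\cap B_t|\le Ct^{n-1}$ for $t\ge1$. On the other hand, transferring $G\cap B_t$ to a chamber $E_j^\infty$, $j\neq i$, shows that $\HH(\partial G\cap\partial E_j^\infty\cap B_t)\le m'(t)$ for a.e.\ $t$. So $G\cap B_t$ has perimeter at most $Nm'(t)$. The isoperimetric inequality yields $m(t)\ge ct^n$, a contradiction.

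\emph{Proof of} (C2). Take counterexamples $x_k,y_k,r_k$ with $M'=k$. The points $\tilde y_k=(y_k-x_k)/r_k$ converge, along a subsequence, to some $y\in E_i^\infty\setminus G$. Let $h=\chi_G$ and $3K\sqrt\lambda<1$. Since $|U_k(0)-U_k(\tilde y_k)|\le3K\sqrt\lambda$, we have $|U(0)-U(y)|<1$. We reach a contradiction by showing that $z=U-\chi_G$ vanishes on $E_i^\infty$.

The functions $z$ and $\nabla z$ are bounded on $E_i^\infty$, and $z$ has a Lipschitz extension near each regular point of $\partial E_i^\infty$. The singular set is closed and $\HH$-null, so it can be cut off by functions that are arbitrarily small in $W^{1,1}_{loc}$. Thus $\varphi=z\eta^2$ is admissible in \eqref{limit} for every compactly supported Lipschitz $\eta$. This gives $\lambda\int z^2\eta^2\le\int z^2|\nabla\eta|^2$. Letting $\eta$ tend to $e^{-\sqrt\lambda|x|/2}$, we find $z=0$.
\end{proof}

\subsection{Estimates in terms of the oscillation}

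\begin{lemma}\label{osc}
Assume {\rm(G)} with $\beta_*\le1$ and {\rm(C1)} with $r_0\ge1$. Let $g$ be bounded, $u=R_1g$ and $\omega=\sup\{|g(x)-g(y)|:\delta(x,y)\le1\}$. Then
$$
\|u-g\|_\infty+\|\nabla u\|_\infty\le C_0\,\omega,\qquad C_0=C_0(n,K,M).
$$
\end{lemma}

\begin{proof}
Put $q=\sup_O|u-g|$ and $m=\|\nabla u\|_\infty$, which is finite by (G). Fix $x\in O$, and set $\eta=e^{-\delta(\cdot,x)/2}$ and $z=u-g(x)$. We have $|g-g(x)|\le(1+\delta(\cdot,x))\omega$ and $|\nabla\eta|\le\eta/2$. Testing the equation with $\eta^2z$ gives
$$
\int\eta^2z^2\le2\int\eta^2(g-g(x))^2\le C\omega^2 .
$$
For $s\le1$, the ball $B_{s/M}(x_s)$ lies within geodesic distance $2s$ of $x$. Hence
\begin{equation}\label{qs}
q\le2sm+C_s\,\omega\qquad\text{for every }s\in(0,1].
\end{equation}

Next we construct a cut-off function that satisfies the Neumann condition. Apply \eqref{qs} to the datum $\chi=(1-\delta(\cdot,x)/\rho)^+$, for which $m\le K$ and $\omega\le1/\rho$. For a suitable $\rho=\rho(n,K,M)$ we get $|R_1\chi-\chi|\le\frac14$. Let $\phi=\Psi(R_1\chi)$, where $\Psi$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac34,\infty)$. Then $\phi(x)=1$, $\phi=0$ where $\delta(\cdot,x)\ge\rho$, and $|\phi|+|\nabla\phi|+|\Delta\phi|\le C$, with $\Delta$ the Neumann Laplacian.

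The function $y=\phi\,(u-u(x))$ satisfies $\nabla y(x)=\nabla u(x)$, $|y|\le C(q+\omega)$ and $|\Delta y|\le C(q+\omega+m)$. By \eqref{interp},
$$
m\le C\lambda^{1/2}(q+\omega)+C\lambda^{-1/2}m\qquad\text{for }\lambda\ge1 .
$$
A large $\lambda$ gives $m\le C(q+\omega)$, and we conclude by taking $s$ small in \eqref{qs}.
\end{proof}

\section{The minimality criterion}

\subsection{The general case}

\begin{theorem}\label{crit}
Let $\Om$ be a bounded Lipschitz domain, let $\E$ satisfy \Lam, {\rm(G)} and {\rm(C)}, and let $\kappa>\sqrt2$. There are $\eps,\beta_0,c>0$, depending only on $n$, $\kappa$ and the constants in these conditions, such that $S_{u_\beta}=\Gamma$ and \eqref{stab} holds for all $\beta\ge\beta_0$ and $g\in\D_\beta(\eps,\kappa)$.
\end{theorem}

\begin{proof}
\emph{Preparation.} Fix $\tau\in(0,\kappa/4)$ with $\theta:=2(\kappa/2-2\tau)^2>1$. Then fix $b\in(0,1)$ with
\begin{equation}\label{b}
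\frac{1+b}{\theta}+\frac{2b}{\tau^2}<1-b .
\end{equation}
We use normalized variables, and take $\beta_0$ so large that in these variables $\Lambda\le b$, $\beta_*\le1$ and $r_0\ge1$. Write $u=u_\beta$ and $F=F_{1,g}$. Lemma \ref{osc} gives
\begin{equation}\label{small}
|u-g|+|\nabla u|\le C_0\eps ,
\end{equation}
and we require $(C_0+1)\eps\le\tau$. The values of $u$ at nearby points of different chambers then differ by at least $\kappa-2\tau$. No chamber has density one at a point of $\Gamma$, so $S_u=\Gamma$.

Let $F(v)<\infty$ and $w=v-u$. Then $F(v)-F(u)=\mathcal Q+2L(w)$, where
$$
e=\int_\Om(|\nabla w|^2+w^2),\qquad \mathcal Q=e+\HH(S_v)-\HH(\Gamma),\qquad L(w)=\int_\Om\big(\nabla u\cdot\nabla w+(u-g)w\big).
$$
The functional $L$ vanishes on $H^1(O)$. Below, $C$ does not depend on $\eps,\beta,g,v$.

\medskip\noindent\emph{Step 1: slicing the competitor.} Let $Z=\{|w|\ge\tau\}$, so that $|Z|\le e/\tau^2$. We construct a partition $\A^0$ with
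\begin{equation}\label{slice}
\E\triangle\A^0\subset Z,\qquad \HH(J_{\A^0}\setminus S_v)\le\Big(\frac1\theta+\frac{n^{3/2}\eps}{\tau^2}\Big)e .
\end{equation}
Let $Z'$ be the union of $\Gamma$ and the set of points where $Z$ does not have density zero. Then $|Z'|=|Z|$. By Fubini's theorem there is a grid of open cubes of diameter $1/\eps$ such that the union $\Pi$ of their faces satisfies $\HH(\Pi\cap Z')\le n^{3/2}\eps|Z|$.

Fix a cube $Q$ meeting $\Om$. Choose one point of $Q$ in each chamber that meets $Q$, and let $a_1<\dots<a_p$ be the values of $g$ at these points. Then $a_{k+1}-a_k\ge\kappa$, and $|u-a_k|\le\tau$ on the part of $Q$ lying in the chamber of $a_k$. Put
$$
\psi(t)=\big(\min_k|t-a_k|-2\tau\big)^+ .
$$
Where $\psi(v)>0$ we have $|w|\ge\psi(v)+\tau$. Since $|\nabla u|\le\tau$, it follows that
$$
2\psi(v)|\nabla v|\le|\nabla w|^2+\psi(v)^2+2\tau\psi(v)\le|\nabla w|^2+w^2\qquad\text{a.e.\ in }Q\cap\Om .
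$$
Moreover $\int_{a_k}^{a_{k+1}}2\psi\ge\theta$. By the coarea formula there are levels $t_k\in(a_k+2\tau,a_{k+1}-2\tau)$, $1\le k<p$, such that the sets $\{v>t_k\}$ have finite perimeter and
$$
\theta\sum_k\HH\big(Q\cap\Om\cap\partial^*\{v>t_k\}\setminus S_v\big)\le\int_{Q\cap\Om}(|\nabla w|^2+w^2).
$$
Set $t_0=-\infty$ and $t_p=+\infty$, and give $Q\cap\{t_{k-1}<v\le t_k\}$ the label of the chamber of $a_k$. Doing this in every cube defines $\A^0$.

A point that changes label has $|w|\ge\tau$, which is the first part of \eqref{slice}. Hence at each point of $\Om\setminus Z'$ some chamber of $\A^0$ has density one. So $J_{\A^0}\cap\Pi\subset Z'$, and the second part follows.

\medskip\noindent\emph{Step 2: improving the partition.} Let $\A$ minimize
$$
\Phi(\A)=P(\A)+b\,\HH(J_\A\setminus S_v)+2b\,|\E\triangle\A| .
$$
A minimizer exists by compactness and lower semicontinuity. Indeed the middle term is a uniform limit of multiples of the perimeters in $\Om\setminus K_j$, where the compact sets $K_j$ exhaust $S_v$ in measure.

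By \eqref{b} and \eqref{slice}, for small $\eps$ we have $\Phi(\A)\le\Phi(\A^0)\le\HH(S_v)+(1-b)e$. Put $X=\HH(J_\A\setminus S_v)$ and $Y=|\E\triangle\A|$. Condition \Lam\ gives $P(\A)\ge\HH(\Gamma)-bY$. Therefore
$$
b\,(e+X+Y)\le\mathcal Q,\qquad \HH(S_v\setminus J_\A)=\HH(S_v)-P(\A)+X\le\mathcal Q+X+Y .
$$
So the measure
$$
\mu=\big(|\nabla w|^2+w^2+\chi_{\E\triangle\A}\big)\,dx+\HH\llcorner(S_v\setminus J_\A)
$$
satisfies
\begin{equation}\label{mu}
e\le\mu(\Om)\le3\mathcal Q/b .
\end{equation}

The minimality of $\A$ also gives the implication
\begin{equation}\label{elim}
B_{2\rho}(z)\subset E_i,\quad|B_{2\rho}(z)\setminus A_i|<|B_{\rho/3}|\quad\Longrightarrow\quad J_\A\cap B_\rho(z)=\emptyset .
\end{equation}
To see this, let $m(t)=|B_t(z)\setminus A_i|$. Adding $B_t(z)$ to $A_i$ does not increase $|\E\triangle\A|$. So $\HH(J_\A\cap B_t(z))\le2m'(t)$ for a.e.\ $t<2\rho$. The isoperimetric inequality gives $n|B_1|^{1/n}m^{1-1/n}\le3m'$. If $m(\rho)>0$, integration over $(\rho,2\rho)$ yields $m(2\rho)\ge|B_{\rho/3}|$. This proves \eqref{elim}.

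\medskip\noindent\emph{Step 3: Lipschitz truncation.} Let $T=\max\{-1,\min\{w,1\}\}$. Let $G$ be the set of Lebesgue points $x\in O$ of $w$ such that $|w(x)|\le1$ and $\mu(B_r(x))\le\eta r^n$ for all $r>0$. Here $\eta=\eta(n,M')\le1$ is fixed below. By the maximal inequality,
\begin{equation}\label{bad}
|\Om\setminus G|\le C\mu(\Om).
\end{equation}

Let $x\in G$, $r\le1$ and $\rho=r/(4M')$. Consider any ball $B=B_\rho(z)$ with $B_{2\rho}(z)\subset O\cap B_{(M'+2)r}(x)$. If $\eta$ is small, \eqref{elim} applies, so $\HH(S_v\cap B)\le\mu(B)$. Since $u$ is $C^1$ in $B$,
$$
|DT|(B)\le\int_B|\nabla w|+2\HH(S_v\cap B)\le|B|+2\mu(B)\le Cr^n .
$$
By Poincar\'e's inequality, the mean oscillation of $T$ on $B$ is at most $Cr$.

Let $T_r(x)$ be the mean of $T$ on $B_\rho(x_r)$. By (C2), $x_r$ is joined to $x_{r/2}$ by a chain of boundedly many such balls, consecutive centres being at most $\rho$ apart. The same is true of $x_r$ and $y_r$ if $\delta(x,y)\le r$. Hence
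$$
|T_r(x)-T_{r/2}(x)|\le Cr,\qquad |T_r(x)-T_r(y)|\le Cr .
$$
Also $T_r(x)\to w(x)$ as $r\to0$. Summing over dyadic scales, we obtain $|w(x)-w(y)|\le C\delta(x,y)$ for $x,y\in G$ with $\delta(x,y)\le1$. For $\delta(x,y)>1$ this is trivial.

By McShane's extension in each component of $O$, there is $\hat w\in W^{1,\infty}(O)$ with $\hat w=w$ on $G$ and $|\hat w|+|\nabla\hat w|\le C$. Then $\nabla\hat w=\nabla w$ a.e.\ on $G$.

\medskip\noindent\emph{Conclusion.} Since $L(\hat w)=0$, \eqref{small} and \eqref{bad} give
$$
|L(w)|=|L(w-\hat w)|\le C\eps\int_{\Om\setminus G}\big(1+|\nabla w|+|w|\big)\le C\eps\,\mu(\Om).
$$
By \eqref{mu}, $F(v)-F(u)\ge(b/3-C\eps)\mu(\Om)\ge be/4$ for small $\eps$. This is \eqref{stab}.
\end{proof}

\subsection{Hypersurfaces and junctions}

Lemma \ref{chain} and Theorem \ref{crit} prove the sufficiency part of Theorem \ref{main}, together with its last assertions. By Lemma \ref{corner}, Theorem \ref{crit} also applies to every partition that satisfies \Lam\ and has polyhedral chambers, whether or not $\Gamma$ reaches $\partial\Om$. With Lemma \ref{calib} and Proposition \ref{known} i), iv), this proves the sufficiency parts of Theorem \ref{geom}. It also covers the networks of Lemma \ref{calib} b) in curvilinear polygons with angles less than $\pi$.

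\begin{proof}[Proof of Corollary \ref{two}]
Fix $\kappa'\in(\sqrt2,\kappa)$, and let $\eps$ be given by Theorem \ref{crit} for $\kappa'$. The class $\D_\beta(\eps,\kappa')$ shrinks with $\eps$, so we may assume $2\eps\le\kappa-\kappa'$. Take $c=\eps^2$. Two points on the same side at distance at most $\ell/\eps$ satisfy $|g(x)-g(y)|\le c\,\ell^{1/2-\sigma}(\ell/\eps)^\sigma\le\eps\sqrt\ell$. If they are on different sides, the segment between them meets $\Gamma$, so $|g(x)-g(y)|\ge(\kappa-2\eps)\sqrt\ell$. Thus $g\in\D_\beta(\eps,\kappa')$.
\end{proof}

\begin{remark}\label{fixed}
In the setting of Theorem \ref{crit}, let $g$ agree on $E_i$ with a function $g_i$ on $\overline{E_i}$, and suppose $g_i\ne g_j$ at every point of $\overline{E_i}\cap\overline{E_j}$, $i\ne j$. If $|g_i(x)-g_i(y)|\le\eps^{3/2}|x-y|^{1/2}$ for $|x-y|$ small, then by compactness $g\in\D_\beta(\eps,\kappa)$ for all large $\beta$. This includes all piecewise $C^{0,\sigma}$ data with $\sigma>\frac12$ and nonvanishing jump.
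\end{remark}

\section{Necessity of the assumptions}

\subsection{The conditions on the partition}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\E$ be recoverable, with constants $\eps,\kappa,\beta_0$.

\emph{Proof of} \Lam. Take $\beta=\beta_0$ and $g=\kappa\sqrt\ell\sum_kk\chi_{E_k}$. A minimizer with jump set $J$ has energy at least $P(\E)=F_{\beta,g}(g)$, so $g$ is a minimizer. Comparison with $\kappa\sqrt\ell\sum_kk\chi_{A_k}$ gives \Lam.

\emph{Proof of} (G). Let $\beta$ be large and use normalized variables. Fix $i$ and a Borel function $h$, vanishing outside $E_i$, with $|h|\le\eps/2$. By linearity it suffices to bound the gradient of $U=R_1h$ independently of $\beta$ and $h$. The datum
$$
g=(\kappa+\eps)\sum_kk\chi_{E_k}+h
$$
is admissible. A minimizer with jump set $J$ belongs to $H^1(O)$, so it equals $u=R_1g=(\kappa+\eps)\sum_kk\chi_{E_k}+U$.

Near a point of $J\cap\partial E_i$, write $E_i=\{x_n<\varphi(x')\}$, with a chamber $E_j$ above. The function $U$ is $C^1$ up to the graph \cite{Li}. Let $\zeta\ge0$ be a test function, and let $a(t)$ be the area of the graph of $\varphi-t\zeta$. By \Lam, $|a'(0)|\le\Lambda\ell\int\zeta$. For $t>0$, replace $u$ by the constant $(\kappa+\eps)j$ on $W_t=\{\varphi-t\zeta<x_n<\varphi\}$. Minimality gives
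$$
\int_{W_t}|\nabla U|^2\le a(t)-a(0)+C|W_t| .
$$
Dividing by $t$ and letting $t\to0$, we find $|\nabla U|\le C$ on $J\cap\partial E_i$. The same bound holds where $\dist(\cdot,\Gamma)\ge1$, by interior estimates and Lemma \ref{corner} along $\partial\Om$.

Let $U_0=(1-\Delta)^{-1}h$ in $\R^n$, so that $|\nabla U_0|\le C$. The function $V=U-U_0$ solves $\Delta V=V$ in $E_i$, so $|\nabla V|$ is subharmonic there. For a large constant $K'$, independent of $\beta$ and $h$, the function
$$
f=(|\nabla V|-K')^+\chi_{E_i}
$$
vanishes near $J$ and near $\partial\Om$. Thus $f$ has compact support and is subharmonic outside $\Gamma\setminus J$. It remains to show that $\Gamma\setminus J$ is removable, for then $f=0$ and (G) follows.

The triple edges of Proposition \ref{known} iii) are $C^1$ manifolds of codimension two, and $f$ is locally bounded near them by Lemma \ref{corner}. So they are removable, and $f$ is subharmonic outside $\Sigma$. Comparing $u$ with $u\chi_{\Om\setminus B_r}$ gives $\int_{B_r}|\nabla u|^2\le Cr^{n-1}$ for small balls. Hence $\int_{B_r}f\le Cr^{n-1/2}$.

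Since $\dim\Sigma\le n-3$, we can cover a neighbourhood of $\Sigma$ by finitely many dyadic cubes with disjoint interiors and sides $s_k$, with $\sum_ks_k^{n-5/2}$ arbitrarily small. (If $n=2$, $\Sigma$ is empty.) By \cite[Lemma 3.1]{HP} there are smooth functions $\chi_k$, supported in the doubled cubes, such that $|\nabla^p\chi_k|\le Cs_k^{-p}$ for $p\le2$, and $\chi=\sum_k\chi_k$ takes values in $[0,1]$ and equals $1$ on the cubes. For every test function $\phi\ge0$,
$$
\int f\Delta\phi\ge\int f\Delta(\chi\phi)\ge-C_\phi\sum_ks_k^{n-5/2}.
$$
So $f$ is subharmonic in $\R^n$.
\end{proof}

The necessity parts of Theorem \ref{geom} ii) and iii) follow, by Proposition \ref{known} iv). Condition \Lam\ bounds the mean curvature of $J$, so part i) reduces to the next result.

\begin{prop}\label{cone}
If $N=2$ and \Lam\ and {\rm(G)} hold, then $\Gamma=J$.
\end{prop}

\begin{proof}
Otherwise $n\ge8$ and some blow-up is a nonflat minimizing cone with sides $E^\pm$. Let $D^\pm=E^\pm\cap S^{n-1}$. The regular part of $\partial E^+$ is connected, and every component of $E^\pm$ is adjacent to a nonempty open and closed subset of it. So $D^\pm$ are connected. The singular set has zero capacity, so smooth functions on $S^{n-1}$ are dense in $H^1(D^\pm)$.

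For $f\in C^1_c(\R^n)$, compare $E^\pm$ with $E^\pm\setminus\{|f|>t\}$ and integrate in $t$. This gives $\int_{\partial E^\pm}|f|\,d\HH\le\int_{E^\pm}|\nabla f|$, and therefore
$$
|D(f\chi_{E^\pm})|(\R^n)\le2\int_{E^\pm}|\nabla f| .
$$
Apply this to $f=\zeta(|x|)(\psi|\psi|)(x/|x|)$, with $\zeta\in C_c^1(0,\infty)$. By compactness in $BV$, $H^1(D^\pm)$ embeds compactly in $L^2(D^\pm)$. Hence each $D^\pm$ has a first positive Neumann eigenvalue $\mu^\pm$.

We claim that $\min\{\mu^+,\mu^-\}<n-1$. Suppose not. The linear functions $p$ with $\int_{D^+}p=0$ form a space of dimension at least $n-1$, and they also satisfy $\int_{D^-}p=0$. Denoting by $\nabla_S$ the gradient on the sphere, we have
$$
\int_{D^\pm}|\nabla_Sp|^2\ge(n-1)\int_{D^\pm}p^2 .
$$
The sum of these two inequalities is an equality. So each such $p\neq0$ is a Neumann eigenfunction of $D^+$, and $\nabla p\cdot\nu=0$ on the regular part of $\partial E^+$. Thus $\chi_{E^+}$ depends on one variable only and the cone is flat, a contradiction.

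We may therefore assume that $D^+$ has an eigenfunction $\psi$ with eigenvalue $\mu\in(0,n-1)$. Let $U$ satisfy \eqref{limit} with $\lambda=1$ and $h=\sign\psi(x/|x|)$ on $E^+\cap\{1<|x|<2\}$, $h=0$ elsewhere. The function $a(r)=\int_{D^+}U(r\vartheta)\psi(\vartheta)\,d\vartheta$ has bounded derivative. Testing with $\zeta(r)\psi(\vartheta)$ shows that
$$
(r^{n-1}a')'=r^{n-1}\big((1+\mu r^{-2})a-\|\psi\|_{L^1}\chi_{(1,2)}\big)\qquad\text{on }(0,\infty).
$$
The indices of this equation at $r=0$ are $\gamma\in(0,1)$ and $2-n-\gamma$, where $\gamma(\gamma+n-2)=\mu$. So every nonzero solution on $(0,1)$ has unbounded derivative, and $a=0$ on $(0,1)$. Integrating from $r=1$, we find $a<0$ and $a'<0$ for $r>1$. Then $(r^{n-1}a')'\le a(2)r^{n-1}$ for $r>2$. Hence $a'\to-\infty$, a contradiction.
\end{proof}

\begin{remark}
The proof of \Lam\ uses only one value of $\beta$ and one piecewise constant datum, and any distinct constants would do. So if $n\le3$, or if $N=2$ and $n\le7$, Theorem \ref{geom} also characterizes the purely qualitative property of \cite{Mo}: every piecewise Lipschitz datum with nonvanishing jump is recovered for large $\beta$. In the remaining cases our proof of (G) uses the quantitative definition of recoverability, and we do not know whether the qualitative property implies it.
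\end{remark}

\subsection{The conditions on the datum}

\begin{prop}\label{sharp}
\begin{itemize}
\item[i)] Let \Lam\ hold, $\Gamma\ne\emptyset$ and $\kappa<\sqrt2$. For all large $\beta$ there is a piecewise constant datum, belonging to $\D_\beta(\eps,\kappa)$ for every $\eps$, for which no minimizer has jump set $\Gamma$.
\item[ii)] Let $g\in L^\infty(\Om)$ and let $V\subset\Om$ be open. Suppose that for every $\beta\ge\beta_0$ some minimizer has no jump in $V$. Then a representative of $g$ satisfies $|g(x)-g(y)|\le C_n|x-y|^{1/2}$ for $x\in V$ and $|x-y|\le\min\{\beta_0^{-1/2},\frac12\dist(x,\partial V)\}$.
\item[iii)] If, for one $\beta$, some minimizer has no jump in $B_\ell(z)\subset\Om$, and $g=a_0+a\sin((x_1-z_1)/\ell)$ there, then $|a|\le C_n\beta^{-1/4}$.
\item[iv)] Let \Lam, {\rm(G)}, {\rm(C)} hold, and let $g=g_k$ on $E_k$, with $|g_k(x)-g_k(y)|=o(|x-y|^{1/2})$ uniformly on $\overline{E_k}$. If $g_i(z)=g_j(z)$ at some $z\in J\cap\partial E_i\cap\partial E_j$, $i\ne j$, then for large $\beta$ no minimizer has jump set $\Gamma$.
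\end{itemize}
\end{prop}

In iii) the $C^{0,\sigma}$ seminorm of the oscillating term is comparable to $|a|\beta^{\sigma/2}$. So the power $\beta^{(2\sigma-1)/4}$ in Corollary \ref{two} is optimal.

\begin{proof}
i) Relabel so that $E_1$ and $E_2$ share an interface, locally the graph of $\varphi$ with $E_2$ above and $\nabla\varphi(0)=0$. Let $g=\kappa\sqrt\ell\sum_kk\chi_{E_k}$ and $t=x_n-\varphi(x')$. For a cut-off function $\zeta$ put
$$
v=g-\tfrac\kappa2\sqrt\ell\,\zeta\,\sign(t)\,e^{-|t|/\ell}.
$$
Then
$$
\limsup_{\beta\to\infty}F_{\beta,g}(v)-\HH(\Gamma)\le\frac{\kappa^2}4\int\zeta^2(x',\varphi(x'))\big(2+|\nabla\varphi|^2\big)\,dx'-\HH(\Gamma\cap\{\zeta=1\}).
$$
Since $\kappa^2<2$, this is negative when $\zeta$ approximates from above the characteristic function of a small cylinder.

ii), iii) Let a minimizer $u$ have no jump in $B_\ell(z)$. Use normalized variables centred at $z$, so that $u-\Delta u=g$ in $B_1$. For $\phi\in C_c^\infty(B_1)$ and $H=\{x_k<t\}$, comparison with $u+s\phi\chi_H$ gives
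$$
0\le C_n+2s\int_{\partial H}\phi\,\partial_ku\,d\HH+s^2\|\phi\|_{H^1}^2\qquad\text{for all }s\in\R .
$$
Optimizing in $s$ and integrating in $t$, we get $|\int\phi\,\partial_ku|\le C_n\|\phi\|_{H^1}$. Take $\phi=\rho-\Delta\rho$ with $\rho\in C_c^\infty(B_1)$. In the original variables this reads
\begin{equation}\label{moll}
\Big|\int g(z+\ell y)\,\partial_k\rho(y)\,dy\Big|\le C_\rho\sqrt\ell .
\end{equation}
Taking for $\rho$ a mollifier proves iii). For ii), let $g_\ell(z)=\int g(z+\ell y)\rho(y)\,dy$. Applying \eqref{moll} to $\rho$ and to $y_k\rho$ gives $|\nabla g_\ell|+|\partial_\ell g_\ell|\le C_n\ell^{-1/2}$. Hence $|g-g_\ell|\le C_n\sqrt\ell$, and the choice $\ell=|x-y|$ concludes.

iv) A minimizer with jump set $\Gamma$ must be $u=u_\beta$. Use normalized variables, and subtract the constant $g_i(z)$ from $g$. For large $\beta$, $B_2(z)$ meets only $E_i$ and $E_j$. By Lemma \ref{osc}, $|g|+|u|+|\nabla u|=o(1)$ in this ball. Replace $u$ by $(1-\zeta)u$, where $\zeta\in C_c^\infty(B_2(z))$ equals $1$ on $B_1(z)$. The volume terms change by $o(1)$, while the surface term decreases by at least $\HH(\Gamma\cap B_1(z))\ge c>0$.
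\end{proof}

\section{Gradient flow for the Mumford--Shah functional}

The minimizing movements with initial datum $u_0$ are the limits, as $\beta\to\infty$, of the scheme with time step $1/\beta$ in which $v_0=u_0$ and $v_k$ minimizes $F_{\beta,v_{k-1}}$. The argument of \cite[Section 5]{Mo} now extends to junctions.

\begin{theorem}
Let $\E$ satisfy \Lam\ and have polyhedral chambers. Let $u_0\in H^1(O)\cap L^\infty(O)$ have bounded Neumann Laplacian. Suppose that its traces from different chambers differ by at least $S>0$ at every common boundary point. If $2T\|\Delta u_0\|_\infty<S$, then the minimizing movement is unique on $[0,T]$. It is the Neumann heat flow of $u_0$ in $\Om\setminus\Gamma$, and its jump set is $\Gamma$.
\end{theorem}

\begin{proof}
Let $y_k=R_\beta^ku_0$. Then $\Delta y_k=R_\beta^k\Delta u_0$ and $y_k-y_{k-1}=\beta^{-1}\Delta y_k$. Hence
$$
\|\Delta y_k\|_\infty\le\|\Delta u_0\|_\infty,\qquad \|y_k-u_0\|_\infty\le k\beta^{-1}\|\Delta u_0\|_\infty .
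$$
By Lemma \ref{corner} and \eqref{interp}, the $y_k$ are Lipschitz on each chamber, uniformly in $k$ and $\beta$. For $k\le\beta T+1$ and large $\beta$ their jumps are bounded away from zero, so $y_k\in\D_\beta(\eps,2)$. Theorem \ref{crit} and induction give $v_k=y_k$. This is the implicit Euler scheme for the Neumann heat equation, which converges to its solution.
\end{proof}

\end{document}
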